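# A Liouville principle for integration in terms of arbitrary holonomic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebisch proved a Liouville principle for integration in terms of exponential integrals and incomplete gamma functions over log-explicit differential fields. We prove a Liouville principle for every family of holonomic special functions, in any number of variables. No structural hypothesis on the base field is needed, and inverse and implicitly defined functions are allowed. For incomplete gamma and beta functions, abelian integrals and polylogarithms of all weights, the principle takes an explicit linear form. We also give a necessary and sufficient condition for an elementary function to be integrable in terms of holonomic functions. The function $x^x$ fails it.

## 1. Introduction

Liouville's theorem says that if $f\in K$ has an elementary integral, then $f=v_0'+\sum c_jv_j'/v_j$ with constants $c_j$ and $v_j$ algebraic over $K$. The strongest extensions known to me are the following.

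* **Gamma functions.** Singer, Saunders and Caviness [SSC] allowed error functions and logarithmic integrals. Leerawat and Laohakosol [LL] allowed $\mathrm{Ei}$ and $\Gamma(a,\cdot)$ with $a$ rational. Hebisch [H1, Theorem 13] allowed all $a$, provided that the base field is *log-explicit*. The rational case underlies Blake's recent work [Bl].
* **Polylogarithms.** The dilogarithm was treated by Baddoura [Ba1], Kaur and Srinivasan [KS], and Hebisch [H2]. In higher weight there are partial results [Ba2, H2]. In particular, [H2] descends through exponential extensions in every weight, but through primitive extensions only in weight two.
* **Elliptic integrals.** Hebisch [H3] allowed elliptic integrals, elliptic functions and Lambert's $W$. Picard–Vessiot steps with certain prescribed Galois groups are treated in [H3, KuS].
* **Inverse and implicit functions.** Ritt and Risch [Ri] showed that implicitly elementary integrals are elementary; see Jaoui and Kirby [JK] for a generalization. Pila and Tsimerman [PT] allowed abelian integrals and their inverses when the integrand is an algebraic function.

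This paper proves the following.

1. **Theorem 1** is a Liouville principle for an *arbitrary* family of holonomic functions, with arbitrary nesting and implicit definitions.
2. **Theorem 2** makes it explicit for all integrals $\int e^{\int\alpha}\beta$ with algebraic $\alpha,\beta$, together with all classical polylogarithms. This includes the higher-weight case left open in [H2].
3. **Corollary 3** contains [H1, Theorem 13]. It holds over every differential field of characteristic zero and allows implicit definitions.
4. **Theorem 4** characterizes the elementary functions that are integrable in terms of holonomic functions.

These are structure theorems, and no algorithm is claimed. As in [H1, Theorem 13], the arguments of the special functions lie in the algebraic closure of the base field. We do not treat the non-holonomic primitives also admitted in [SSC, LL], or the abstract Picard–Vessiot steps of [H3, KuS].

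Several ideas come from earlier work. The use of invariant differential forms goes back to Ax [Ax] and Rosenlicht [Ro]. Attaching a Lie subalgebra to a flat connection and passing to its algebraic hull is in the spirit of [BCFN]. Splitting off a derivation that kills the new transcendentals is taken from [H3]. Our definition of implicit extensions is modelled on Kirby's exponential algebraicity [Ki].

## 2. Definitions and results

All fields have characteristic zero, and a bar denotes algebraic closure. The derivation is written $D$ or $'$. Throughout, $K$ is a differential field with algebraically closed constant field $C$. Extensions have constant field $C$ unless stated otherwise.

### Special functions

A *system* is a pair $(X,A)$, where $X$ is a smooth irreducible affine variety over $C$ and $A$ is an $n\times n$ matrix of regular 1-forms on $X$ with $dA=A\wedge A$. This condition is automatic on a curve. The special functions of the system are the entries of solutions of $dY=AY$. Away from a singular locus, every holonomic (D-finite) function arises in this way.

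Let $L\supset C$ be a field, $\xi\in X(L)$, and $\delta$ a $C$-derivation of $L$. For a form $\alpha=\sum g_i\,dh_i$, put
$$\alpha(\xi;\delta)=\sum g_i(\xi)\,\delta(h_i(\xi)).$$
The condition $dA=A\wedge A$ gives
$$\delta_1A(\xi;\delta_2)-\delta_2A(\xi;\delta_1)-A(\xi;[\delta_1,\delta_2])=[A(\xi;\delta_1),A(\xi;\delta_2)].\tag{1}$$
If $L$ is a differential field, a *value* of the system at $\xi$ is a matrix $Y\in GL_n(L)$ with $Y'=A(\xi;D)Y$. It represents a fundamental matrix composed with $\xi$.

**Definition.** Let $\mathcal S$ be a set of systems. A differential extension $L/K$ of finite transcendence degree is an *$\mathcal S$-extension* if it contains values $Y_1,\dots,Y_r$ of systems $(X_i,A_i)\in\mathcal S$, at points $\xi_i\in X_i(L)$, such that the only $K$-derivation $\partial$ of $L$ satisfying
$$\partial Y_i=A_i(\xi_i;\partial)Y_i\qquad(i=1,\dots,r)\tag{2}$$
is $\partial=0$. A system may be used more than once.

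The condition says that a certain linear map on $\mathrm{Der}_K(L)$ is injective. It therefore persists for derivations with values in any field containing $L$. Consequently a tower of $\mathcal S$-extensions is an $\mathcal S$-extension, and $\bar L/\bar K$ is one whenever $L/K$ is.

The following steps are $\mathcal S$-extensions.

* An algebraic extension.
* Adjoining a value at a point of $X(K)$.
* Adjoining arguments $\xi_1,\dots,\xi_d$ and values $Y$ at them, subject to $d$ equations $P_j(\xi,Y)=0$ over $K$ whose Jacobian in $\xi$, computed using $dY=AY$, is invertible. Here (2) forces $\partial\xi=0$, and then $\partial Y=0$.

Thus nested compositions, inverse functions and nonsingular implicit definitions are all covered. A tower that adjoins only some entries of a value embeds, by Picard–Vessiot theory, in one that adjoins all of them.

An *Euler system* $(X,\alpha,\beta)$ is a system with $A=\begin{pmatrix}0&\beta\\0&\alpha\end{pmatrix}$. It has values $\begin{pmatrix}1&\theta\\0&u\end{pmatrix}$, where
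$$u'=\alpha(\xi;D)u,\qquad \theta'=u\,\beta(\xi;D).$$

| Function | $\alpha$ | $\beta$ |
|---|---|---|
| $\exp$ | $dz$ | $0$ |
| $\log$ | $0$ | $dz/z$ |
| abelian integral | $0$ | any form on a curve |
| $\Gamma(a,z)$, including Ei and erf | $\left(\frac{a-1}{z}-1\right)dz$ | $dz$ |
| incomplete beta | $\left(\frac{a-1}{z}+\frac{b-1}{z-1}\right)dz$ | $dz$ |

The *polylogarithm system* of weight $m$, on $\mathbb A^1\setminus\{0,1\}$, is
$$dy_0=0,\qquad dy_1=y_0\frac{dz}{1-z},\qquad dy_p=y_{p-1}\frac{dz}{z}\quad(2\le p\le m).$$

### Results

**Theorem 1.** *Let $\mathcal S$ be any set of systems, and suppose that $f\in K$ has an integral in an $\mathcal S$-extension of $K$. Then there are:*

* *values $Y=(Y_1,\dots,Y_r)$ of systems in $\mathcal S$ at points $\xi_i\in X_i(\bar K)$, lying in a Picard–Vessiot extension of $\bar K$;*
* *rational functions $\Phi_0,\dots,\Phi_s$ with coefficients in $C$, defined at $Y$;*
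* *elements $v_0,\dots,v_s\in\bar K$ and $c_1,\dots,c_s\in C$;*

*such that*
$$f=y_0'+\sum_{j=1}^s c_j\frac{z_j'}{z_j},\qquad y_0=v_0+\Phi_0(Y),\qquad z_j=v_j\Phi_j(Y)\neq0.\tag{3}$$
*Moreover, $y_0'$ and all the $z_j'/z_j$ lie in $\bar K$.*

If $\mathcal S$ contains the logarithm, the converse is immediate. In that case nesting and implicit definitions are never needed, apart from one final layer of logarithms. The Bessel integrals $\int dx/(xJ_0^2)=\frac\pi2Y_0/J_0$ and $\int J_0'/J_0=\log J_0$ illustrate the two kinds of term in (3).

**Theorem 2.** *Let $\mathcal S$ consist of Euler systems and polylogarithm systems. If $f\in K$ has an integral in an $\mathcal S$-extension, then*
$$f=v_0'+\sum_j c_j\frac{v_j'}{v_j}+\sum_i a_i\,\alpha_i(\xi_i;D)+\sum_{i\in I}b_i\,u_i\,\beta_i(\xi_i;D)+\sum_{k,p}d_{kp}\,\ell_k^{\,p}\frac{h_k'}{1-h_k}.\tag{4}$$
*The sums are finite, and:*

* *$a_i,b_i,c_j,d_{kp}\in C$, and $v_j\in\bar K^\times$ for $j\geq1$;*
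* *$(X_i,\alpha_i,\beta_i)\in\mathcal S$ and $\xi_i\in X_i(\bar K)$;*
* *for $i\in I$, we have $u_i\in\bar K^\times$ and $u_i'/u_i=\alpha_i(\xi_i;D)$;*
* *$h_k\in\bar K\setminus\{0,1\}$, $\ell_k'=h_k'/h_k$, and each $p\geq 0$ is less than the weight of some polylogarithm system in $\mathcal S$;*
* *$v_0$ is a polynomial over $\bar K$ in the logarithms $\ell_k$.*

*If $\mathcal S$ contains no polylogarithm system, the last sum is absent and $v_0\in\bar K$.*

For the next statement, $E$ has an arbitrary constant field and new constants are permitted. A *gamma extension* of $E$, as defined in [H1], is a finite tower in which each new element $\theta$ is algebraic, an exponential, a logarithm, or satisfies one of the following over the preceding field:

* (a) $\theta'=u'/v$, with $u'=v'u$;
* (b) $\theta'=su'$, with $u'=v'u$, $s^k=v^m$, and integers $-k<m<0$;
* (c) $\theta'=w'u$, with $u'=((a-1)v'-w')u$, $v'=w'/w$, and $a$ an irrational constant.

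Call $L/E$ an *implicit gamma extension* if $\bar L$ is an $\mathcal S$-extension of $EC$, where $C$ is the constant field of $\bar L$ and $\mathcal S$ consists of $\exp$, $\log$ and all $\Gamma(a,\cdot)$ with $a\in C$.

**Corollary 3.** *For any differential field $E$ of characteristic zero and any $f\in E$, the following are equivalent.*

1. *$f$ has an integral in a gamma extension of $E$.*
2. *$f$ has an integral in an implicit gamma extension of $E$.*
3. *There are constants $a_i,c_j\in\bar E$ and elements $v_0\in\bar E$ and $v_j,U_i,w_i\in\bar E^\times$ with*
$$f=v_0'+\sum_jc_j\frac{v_j'}{v_j}+\sum_iU_iw_i',\qquad \frac{U_i'}{U_i}=(a_i-1)\frac{w_i'}{w_i}-w_i'.\tag{5}$$

Finally, let $\mathcal H$ be the set of all systems over $C$. A $C$-derivation of $K$ that commutes with $D$ acts on the vector space $K/DK$.

**Theorem 4.** *Let $K$ be a finitely generated $\mathcal H$-extension of $C(x)$, where $x'=1$; for example, an elementary extension. Let $\mathfrak l$ be the Lie algebra of $C(x)$-derivations of $K$ commuting with $D$. Then $f\in K$ has an integral in an $\mathcal H$-extension of $K$ if and only if its class generates a finite-dimensional $\mathfrak l$-submodule of $K/DK$.*

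## 3. Descent to the base field

The usual proofs descend a tower one step at a time. We remove all the new transcendentals at once, using the following specialization lemma.

**Lemma 5.** *Let $F$ be an algebraically closed differential field. Let $(L,D_0)$ be a differential extension with a transcendence basis over $F$ consisting of $D_0$-constants. Then every finite subset of $L$ lies in a $D_0$-stable $F$-subalgebra $R$ that admits a differential $F$-homomorphism $\sigma:R\to F$.*

*Proof.* The subset lies in $F(t)(s)$, where $t=(t_1,\dots,t_m)$ is part of the transcendence basis and $s$ has monic minimal polynomial $p\in F(t)[S]$. Write $p_S=\partial p/\partial S$. Choose $0\ne q\in F[t]$ so that $p$ has coefficients in $F[t,1/q]$ and the ring
$$R=F[t,1/q][s]\cong F[t,1/q][S]/(p)$$
contains the given subset and $1/p_S(s)$. We have
$$D_0s=-p^{D_0}(s)/p_S(s),$$
where $p^{D_0}$ is obtained by differentiating the coefficients of $p$. Hence $R$ is $D_0$-stable.

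Choose $\tau\in\mathbb Q^m$ with $q(\tau)\neq0$. The substitution $t\mapsto\tau$ is a differential homomorphism $F[t,1/q]\to F$. Extend it to $R$ by sending $s$ to a root of the specialized polynomial. This root is simple, because $p_S(s)$ is a unit of $R$. Its derivative is therefore given by the specialization of the formula for $D_0s$. ∎

By including inverses in the finite subset, we can keep finitely many prescribed nonzero elements nonzero.

Now let $L/K$ be an $\mathcal S$-extension. Combine the systems in the definition into one:
$$X=\prod X_i,\qquad A=\operatorname{diag}(A_i),\qquad G=\prod GL_{n_i}\subset GL_n,\qquad\mathfrak g=\operatorname{Lie}G.$$
The given values combine into a value $W\in G(L)$ at a point $\eta\in X(L)$. Define an $L$-linear map
$$\omega:\mathrm{Der}_C(L)\to L\otimes\mathfrak g,\qquad \omega(\delta)=W^{-1}\delta W-W^{-1}A(\eta;\delta)W.$$
Then $\omega(D)=0$. By the definition of an $\mathcal S$-extension, $\omega$ is injective on $\mathrm{Der}_K(L)$.

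**Lemma 6.** *Let $\mathfrak l(L/K)$ be the $C$-Lie algebra of $K$-derivations of $L$ commuting with $D$. Then $\mathrm{Der}_K(L)=L\otimes_C\mathfrak l(L/K)$, and $\omega$ maps $\mathfrak l(L/K)$ isomorphically onto a Lie subalgebra $\mathfrak h\subset\mathfrak g$.*

*Proof.* By (1), the map sending $\delta$ to the operator $\delta-A(\eta;\delta)$ on $L^n$ preserves brackets. Conjugating by $W$ shows that $\delta\mapsto\delta+\omega(\delta)$ does too. Thus
$$\omega([\delta_1,\delta_2])=\delta_1\omega(\delta_2)-\delta_2\omega(\delta_1)+[\omega(\delta_1),\omega(\delta_2)].\tag{6}$$

If $\partial\in\mathrm{Der}_K(L)$, then $[D,\partial]\in\mathrm{Der}_K(L)$ because $DK\subset K$. Equation (6) gives
$$\omega([D,\partial])=D\,\omega(\partial).\tag{7}$$
So $V=\omega(\mathrm{Der}_K(L))$ is a $D$-stable $L$-subspace of $L\otimes\mathfrak g$.

Take its reduced echelon basis with respect to a basis of $\mathfrak g$. The derivative of each basis vector lies in $V$ and has all pivot coordinates zero, so it vanishes. Hence $V=L\otimes\mathfrak h$, where $\mathfrak h=V\cap\mathfrak g$.

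By (7) and injectivity, $\omega(\partial)\in\mathfrak h$ exactly when $[D,\partial]=0$. For two such derivations, the first two terms on the right of (6) vanish, so $\omega$ preserves their bracket. ∎

A *character* of $\mathfrak h$ is a linear map $\chi:\mathfrak h\to C$ vanishing on $[\mathfrak h,\mathfrak h]$. We extend it linearly under extension of scalars.

**Proposition 7.** *Suppose that $K$ is algebraically closed and that $y\in L$ satisfies $y'=f\in K$. Then there are $\xi\in X(K)$, $T\in G(K)$, $v\in K$ and a character $\chi$ of $\mathfrak h$ such that*
$$B:=T^{-1}A(\xi;D)T-T^{-1}T'\in K\otimes\mathfrak h,\qquad f=v'+\chi(B).\tag{8}$$

*Proof.* For $\partial\in\mathfrak l(L/K)$ we have $D\partial y=\partial f=0$, so $\partial y\in C$. Define $\chi(\omega(\partial))=\partial y$. Since the elements $\partial y$ are in $C$, we have $[\partial_1,\partial_2]y=0$, so $\chi$ is a character. By Lemma 6, the identity $\chi(\omega(\partial))=\partial y$ extends to all $\partial\in\mathrm{Der}_K(L)$.

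Choose a transcendence basis of $L/K$. Let $D_0$ be the derivation of $L$ that agrees with $D$ on $K$ and kills this basis. Then $D-D_0\in\mathrm{Der}_K(L)$, and therefore
$$\tilde B:=\omega(D-D_0)=W^{-1}A(\eta;D_0)W-W^{-1}D_0W\in L\otimes\mathfrak h,$$
$$f=D_0y+\chi(\tilde B).$$

These two relations involve only the derivation $D_0$. Apply Lemma 5 to $(L,D_0)$ and the finite set consisting of $y$, the coordinates of $\eta$, the entries of $W^{\pm1}$, and the coordinates of $\tilde B$ in a basis of $\mathfrak h$. Put $\xi=\sigma(\eta)$, $T=\sigma(W)$ and $v=\sigma(y)$. Since $\sigma$ fixes $K$ and $\sigma D_0=D\sigma$, the two relations become (8). ∎

## 4. Proof of Theorem 1

The algebra $\mathfrak h$ need not be the Lie algebra of an algebraic group. Its characters can nevertheless be integrated.

**Lemma 8.** *Let $\chi$ be a character of a Lie subalgebra $\mathfrak h\subset\mathfrak g$. There are an algebraic subgroup $H\subset G$, algebraic homomorphisms $\varphi:H\to\mathbb G_a$ and $\psi_1,\dots,\psi_s:H\to\mathbb G_m$, and $c_j\in C$ with the following property.*

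*Let $F$ be a differential field whose constant field is algebraically closed and contains $C$, and let $B\in F\otimes\mathfrak h$. Then the Picard–Vessiot field $P$ of $Z'=BZ$ over $F$ contains a solution $Z\in H(P)$, and*
$$\chi(B)=\varphi(Z)'+\sum_jc_j\frac{\psi_j(Z)'}{\psi_j(Z)}.\tag{9}$$

*Proof.* Let $H$ be the smallest algebraic subgroup of $G$ whose Lie algebra contains $\mathfrak h$. It is connected. By Chevalley's theorem [Bo, 7.8–7.9],
$$\operatorname{Lie}[H,H]=[\operatorname{Lie}H,\operatorname{Lie}H]=[\mathfrak h,\mathfrak h].$$
Any linear extension of $\chi$ to $\operatorname{Lie}H$ therefore factors through the Lie algebra of $H/[H,H]$. This connected commutative linear group is a product of copies of $\mathbb G_a$ and $\mathbb G_m$. So $\chi$ is the restriction of $d\varphi+\sum c_j\,d\psi_j$ for suitable $\varphi,\psi_j,c_j$.

The right-invariant vector field defined by $B$ is tangent to $H$. Hence $Z'=BZ$ defines a derivation on the coordinate ring $F[H]$ extending that of $F$. The quotient by a maximal differential ideal is a Picard–Vessiot ring, and it contains a solution $Z$ that is a point of $H$ (compare [PS, Proposition 1.31]).

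Logarithmic derivatives commute with homomorphisms of algebraic groups defined over the constants. Thus $\varphi(Z)'=d\varphi(B)$ and $\psi_j(Z)'/\psi_j(Z)=d\psi_j(B)$, which gives (9). ∎

*Proof of Theorem 1.* Replace $K$ and $L$ by their algebraic closures. Apply Proposition 7, and then Lemma 8 with $F=K$. Put $Y=TZ$. By (8),
$$Y'=T'Z+TBZ=A(\xi;D)Y.$$
So the diagonal blocks of $Y$ are values of the original systems at points of $X_i(K)$. Put $y_0=v+\varphi(Z)$ and $z_j=\psi_j(Z)$. By (8) and (9),
$$f=y_0'+\sum c_jz_j'/z_j.$$
Also $y_0'=v'+d\varphi(B)$ and $z_j'/z_j=d\psi_j(B)$ lie in $K$.

It remains to put $y_0$ and $z_j$ in the stated form. Push out the principal $H$-bundle $G\to G/H$ along
$$(\varphi,\psi_1,\dots,\psi_s):H\to\mathbb G_a\times\mathbb G_m^s.$$
Principal bundles under $\mathbb G_a\times\mathbb G_m^s$ are Zariski locally trivial [Se]. Choose a trivializing open subset of $G/H$, defined over $C$, that contains the image of $T$. On its preimage in $G$, the trivialization gives a regular function $\Phi_0$ and invertible regular functions $\Phi_j$, all defined over $C$, with
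$$\Phi_0(gh)=\Phi_0(g)+\varphi(h),\qquad \Phi_j(gh)=\Phi_j(g)\psi_j(h)\qquad(h\in H).$$
Taking $g=T$ and $h=Z$ gives (3), with $v_0=v-\Phi_0(T)$ and $v_j=\Phi_j(T)^{-1}$. ∎

The proof uses the same systems, with the same multiplicities, as the original extension.

## 5. Proof of Theorem 2

We use four standard facts. In each, $N/M$ is a differential extension with the same algebraically closed constant field.

* **(F1)** Suppose that $t_i\in N$ and $t_i'\in M$. If the $t_i$ are algebraically dependent over $M$, then a nontrivial constant linear combination of them lies in $M$ (Ostrowski; see [Ko]). Consequently, any $y\in M(t_1,\dots,t_q)$ with $y'\in M$ is an element of $M$ plus a constant linear combination of the $t_i$.
* **(F2)** Suppose that $e_i\in N^\times$ and $e_i'/e_i\in M$. If the $e_i$ are algebraically dependent over $M$, then a nontrivial Laurent monomial in them lies in $M$ [Ko].
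* **(F3)** If $N$ is generated by primitives of elements of $M$, and $z\in N^\times$ has $z'/z\in M$, then $z\in M$. Indeed, the Galois group is a vector group and has no nontrivial multiplicative character.
* **(F4)** If $N/M$ is Picard–Vessiot, the $M$-algebra generated by the entries of a fundamental matrix and its inverse consists exactly of the elements of $N$ that satisfy a nonzero homogeneous linear differential equation over $M$ [PS, Proposition 1.22 and Corollary 1.38].

We may assume $K=\bar K$. Take $Y,y_0,z_j$ from Theorem 1.

**Step 1: generators.** For each Euler value occurring in $Y$, at a point $\xi_i$, choose $u_i\neq0$ and $\theta_i$ with
$$u_i'=\alpha_i(\xi_i;D)u_i,\qquad\theta_i'=u_i\beta_i(\xi_i;D).$$
For each polylogarithm value, of weight $m_k$ at a point $h_k$, choose $\ell_k$ and $\Lambda_{kp}$ with
$$\ell_k'=\frac{h_k'}{h_k},\qquad \Lambda_{kp}'=\ell_k^{\,p}\frac{h_k'}{1-h_k}\qquad(0\le p<m_k).$$
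All these elements can be taken in an extension of $K(Y)$ with constant field $C$. Put
$$M=K(u_i,\ell_k),\qquad N=M(\theta_i,\Lambda_{kp}).$$

Each of the systems has a fundamental matrix over $N$ at its given point. This is clear for Euler systems. For a polylogarithm system, take the $m_k$ solutions $(0,\dots,0,1,\ell_k,\ell_k^2/2!,\dots)$ with zeroth coordinate $0$, together with the solution whose zeroth coordinate is $1$ and whose $p$-th coordinate is
$$\sum_{q=0}^{p-1}\frac{(-1)^q\,\ell_k^{\,p-1-q}\,\Lambda_{kq}}{q!\,(p-1-q)!}.$$
Two fundamental matrices differ by a constant matrix. Hence $y_0,z_j\in N$.

**Step 2: the ring $R=K[\ell_k,u_i^{\pm1}]$.** This is the ring of (F4) for the Picard–Vessiot extension $M/K$. By (F1), $R_0=K[\ell_k]$ is a polynomial ring over $K$ in some of the $\ell_k$.

The subgroup of $M^\times/K^\times$ generated by the $u_i$ is torsion-free, because $K$ is algebraically closed. Choose Laurent monomials $e_1,\dots,e_q$ in the $u_i$ representing a basis of it. They are algebraically independent over $K(\ell_k)$. Otherwise (F2) would put a nontrivial monomial in them in $K(\ell_k)$, and (F3) would put it in $K$. Thus
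$$R=\bigoplus_{\nu\in\mathbb Z^q}R_0\,e^\nu .$$

The units of $R$ are the elements $ve^\nu$ with $v\in K^\times$. Each summand is $D$-stable, so the projection $\pi:R\to R_0$ is $R_0$-linear and commutes with $D$. Let $I=\{i:u_i\in K\}$. Then $\pi(u_i)=u_i$ for $i\in I$, and $\pi(u_i)=0$ otherwise.

**Step 3: conclusion.** The field $N$ is generated by primitives over $M$, so (F3) gives $z_j\in M$. Both $z_j$ and $z_j^{-1}$ satisfy first-order linear equations over $K$. By (F4), $z_j$ is a unit of $R$. Hence
$$\sum_jc_j\frac{z_j'}{z_j}=\sum_jc_j\frac{v_j'}{v_j}+\sum_ia_i\,\alpha_i(\xi_i;D)\tag{10}$$
for some new $v_j\in K^\times$ and $a_i\in C$.

By (F1),
$$y_0=g+\sum b_i\theta_i+\sum d_{kp}\Lambda_{kp}$$
with $g\in M$ and constants $b_i,d_{kp}$. Differentiating,
$$y_0'=g'+\sum_i b_iu_i\beta_i(\xi_i;D)+\sum_{k,p}d_{kp}\,\ell_k^{\,p}\frac{h_k'}{1-h_k}.\tag{11}$$
Since $y_0'\in K$, this shows $g'\in R$. So $g'$, and therefore $g$, satisfies a linear differential equation over $K$. By (F4), $g\in R$.

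Apply $\pi$ to (11), put $v_0=\pi(g)$, and add (10). The result is (4). ∎

## 6. Proof of Corollary 3

Call $(a,w,U)$ a *gamma triple* if $a$ is constant, $w\ne0$, and $U'=((a-1)w'/w-w')U$.

**1 ⇒ 2.** Steps (a), (b) and (c) all have the form $\theta'=Uw'$. The respective gamma triples are
$$(0,\,-v,\,-u/v),\qquad(1+m/k,\,-v,\,-su),\qquad(a,w,u).\tag{12}$$
If $U=0$, then $\theta\in C$. Otherwise $U$ and $\theta$ are entries of a value of the system for $\Gamma(a,\cdot)$ at $w$. Exponentials and logarithms are likewise entries of values at points of the preceding field. By induction along the tower, an $EC$-derivation satisfying (2) for all these values is zero.

**2 ⇒ 3.** Apply Theorem 2 with $K=EC$. For the systems in question, $\alpha_i(\xi_i;D)$ is a constant linear combination of a derivative and a logarithmic derivative. For the logarithm system, $u_i$ is constant. So (4) takes the form (5) over $\overline{EC}$, after the nonzero $b_i$ are absorbed into the $U_i$.

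The field $\overline{EC}$ has a transcendence basis over $\bar E$ consisting of constants. Apply Lemma 5 with $D_0=D$ to the elements occurring in (5) and to the inverses of the $v_j$ ($j\ge1$), $U_i$ and $w_i$. A differential homomorphism sends constants to constants, so we obtain (5) over $\bar E$.

**3 ⇒ 1.** The triple $(a,w,U)$ is a gamma triple if and only if $(a+1,w,wU)$ is one, and in that case
$$(wU)'=a\,Uw'-(wU)w'.$$
Modulo derivatives, this identity lets us lower a rational parameter $a\ge1$ by one, or raise a rational parameter $a<0$ by one. We may therefore assume that every rational $a_i$ lies in $[0,1)$.

Reversing (12) inside $\bar E$ then puts the terms with rational parameter in the form (a) or (b). A term with irrational parameter has the form (c) once a logarithm of $w_i$ is adjoined. So $f$ has an integral in a gamma extension. ∎

**Recovery of [H1, Theorem 13].** The formula in that theorem is the one just obtained, with the further requirement that $w_i$ have a logarithm in $\bar E$ when $a_i$ is irrational. By definition, $E$ is log-explicit if every relation $\sum c_iu_i'/u_i=v'$ in an algebraic extension, with $\mathbb Q$-independent constants $c_i$, forces each $u_i$ to have a logarithm there. Applying this to
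$$\frac{U_i'}{U_i}+(1-a_i)\frac{w_i'}{w_i}=(-w_i)'$$
gives exactly that requirement. If the original tower uses only rational parameters, we restrict $\mathcal S$ accordingly. Then only rational $a_i$ occur in (5), which gives the last assertion of Hebisch's theorem.

## 7. Proof of Theorem 4, and an example

**Necessity.** The elements of $\mathfrak l$ extend uniquely to $\bar K$ and still commute with $D$. Taking traces shows that $K/DK\to\bar K/D\bar K$ is injective. So we may replace $K$ by $\bar K$, keeping the same Lie algebra $\mathfrak l$. Take $\xi,T,B$ from Proposition 7.

Let $F=K(Q)$, where $Q$ is an $n\times n$ matrix of indeterminates. Extend every $C$-derivation $\delta$ of $K$ to $F$ by
$$\delta Q=A(\xi;\delta)Q,$$
and then to $\bar F$. By (1), this extension preserves brackets. In particular, $\mathfrak l$ commutes with $D$ on $\bar F$.

Let $C_1$ be the field of $D$-constants of $\bar F$, which may be larger than $C$, and put $K_1=KC_1$. The matrix $T^{-1}Q$ solves $Z'=BZ$, so $K_1(Q)$ is the Picard–Vessiot field of this equation over $K_1$. By (8) and Lemma 8,
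$$f=y_0'+\sum c_jz_j'/z_j\qquad\text{with }y_0,z_j\in\bar F,\ c_j\in C.$$
For $\partial\in\mathfrak l$, it follows that
$$\partial f=D\Big(\partial y_0+\sum c_j\frac{\partial z_j}{z_j}\Big)\in V:=K\cap D\bar F.$$
The space $V$ is $\mathfrak l$-stable. It therefore suffices to show that $\dim_CV/DK\le n^2$.

Let $g_0,\dots,g_{n^2}\in\bar F$ have derivatives in $K$. They are algebraically dependent over $K_1$. By (F1),
$$\sum\gamma_ig_i'=g'$$
for some $g\in K_1$ and $\gamma_i\in C_1$, with one $\gamma_i$ equal to $1$. Lemma 5, applied to $K_1/K$, turns this into a nontrivial $C$-linear relation among the $g_i'$ modulo $DK$.

**Sufficiency.** Let $f_1,\dots,f_m\in K$ represent a basis of the module generated by $f$. Let $L=K(y_1,\dots,y_m)$ be the Picard–Vessiot extension with $y_i'=f_i$. Then $f$ has an integral in $L$, and by (F1) the $y_i$ are algebraically independent over $K$. We show that $L/K$ is an $\mathcal H$-extension.

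For $\partial\in\mathfrak l$, write $\partial f_i=\sum_jc_{ij}f_j+g_i'$ with $c_{ij}\in C$ and $g_i\in K$. Setting
$$\partial y_i=\sum_jc_{ij}y_j+g_i$$
extends $\partial$ to a derivation of $L$ commuting with $D$. The derivations $\partial/\partial y_i$ also commute with $D$. By Lemma 6, $\mathfrak l$ spans $\mathrm{Der}_{C(x)}(K)$ over $K$. Hence $\mathrm{Der}_{C(x)}(L)$ has an $L$-basis $\partial_1,\dots,\partial_q$ commuting with $D$.

Each bracket $[\partial_i,\partial_j]$ commutes with $D$, so its coordinates in this basis are constants. The $C$-span of the $\partial_i$ is thus a finite-dimensional Lie algebra. By Ado's theorem it has a faithful matrix representation $\rho$ over $C$.

The derivations $D,\partial_1,\dots,\partial_q$ form an $L$-basis of $\mathrm{Der}_C(L)$. Define a matrix $A$ with entries in $\Omega^1_{L/C}$ by
$$A(D)=0,\qquad A(\partial_i)=-\rho(\partial_i).$$
Identity (1) holds on pairs of basis elements, so $dA=A\wedge A$. Choose a smooth affine variety $X$ with function field $L$ on which $A$ is regular. Then $(X,A)$ is a system, and the identity matrix is a value of it at the generic point of $X$.

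For this value, condition (2) reads $A(\partial)=0$. A $K$-derivation $\partial$ is an $L$-linear combination of the $\partial_i$. The constant matrices $\rho(\partial_i)$ are linearly independent over $C$, hence over $L$. So $\partial=0$, as required. ∎

**Corollary 9.** *The function $x^x$ has no integral in any $\mathcal H$-extension of $\mathbb C(x,\log x,x^x)$. Thus $\int x^x\,dx$ cannot be built from holonomic functions in any number of variables by algebraic operations, composition at nonsingular arguments, and nonsingular implicit definitions.*

*Proof.* Put $t=\log x$ and $u=x^x$. Growth at $+\infty$ shows that $x,t,u$ are algebraically independent. On $K=\mathbb C(x,t,u)$, the derivations
$$D=\partial_x+x^{-1}\partial_t+(1+t)u\,\partial_u,\qquad \partial=\partial_t+xu\,\partial_u$$
commute, and $\partial^ku=x^ku$. If $u$ had an integral in an $\mathcal H$-extension, Theorem 4 would give $p(x)u=g'$ for some nonzero $p\in\mathbb C[x]$ and some $g\in K$.

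Expand $g$ as a Laurent series in $u$. The coefficient $r\in\mathbb C(x,t)$ of $u$ satisfies
$$r'+(1+t)r=p(x).$$
Since $\deg_tr'\le\deg_tr$, we get $\deg_tr=-1$. So $r$ has a pole at some $t=\gamma\in\overline{\mathbb C(x)}$. Now $(t-\gamma)'=1/x-\gamma'\neq0$, because $\log x$ is not algebraic. Hence $r'$ has a pole at $\gamma$ of strictly greater order than $r$, which contradicts the equation. ∎

## References

* [Ax] J. Ax, *On Schanuel's conjectures*, Ann. of Math. 93 (1971).
* [Ba1] J. Baddoura, *Integration in finite terms with elementary functions and dilogarithms*, J. Symbolic Comput. 41 (2006).
* [Ba2] J. Baddoura, *A note on symbolic integration with polylogarithms*, Mediterr. J. Math. 8 (2011).
* [BCFN] D. Blázquez-Sanz, G. Casale, J. Freitag, J. Nagloo, *A differential approach to Ax–Schanuel, I*, arXiv:2102.03384.
* [Bl] S. Blake, *Parallel integration over simple radical extensions III: antiderivatives in terms of special functions*, arXiv:2610.04477.
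* [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
* [H1] W. Hebisch, *Integration in terms of exponential integrals and incomplete gamma functions I*, arXiv:1802.05544.
* [H2] W. Hebisch, *Integration in terms of polylogarithm*, arXiv:1810.05865.
* [H3] W. Hebisch, *Symbolic integration in the spirit of Liouville, Abel and Lie*, arXiv:2104.06226.
* [JK] R. Jaoui, J. Kirby, *Integration in finite terms and exponentially algebraic functions*, arXiv:2510.26248.
* [Ki] J. Kirby, *Exponential algebraicity in exponential fields*, Bull. London Math. Soc. 42 (2010).
* [Ko] E. R. Kolchin, *Algebraic groups and algebraic dependence*, Amer. J. Math. 90 (1968).
* [KS] Y. Kaur, V. R. Srinivasan, *Integration in finite terms with dilogarithmic integrals, logarithmic integrals and error functions*, J. Symbolic Comput. 94 (2019); *Integration in finite terms: dilogarithmic integrals*, arXiv:2104.12504.
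* [KuS] P. Kumbhakar, V. R. Srinivasan, *Liouville's theorem on integration in finite terms for $D_\infty$, $SL_2$ and Weierstrass field extensions*, arXiv:2308.00659.
* [LL] U. Leerawat, V. Laohakosol, *A generalization of Liouville's theorem on integration in finite terms*, J. Korean Math. Soc. 39 (2002).
* [PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.
* [PT] J. Pila, J. Tsimerman, *Ax–Schanuel and exceptional integrability*, arXiv:2202.04023.
* [Ri] R. H. Risch, *Implicitly elementary integrals*, Proc. Amer. Math. Soc. 57 (1976).
* [Ro] M. Rosenlicht, *On Liouville's theory of elementary functions*, Pacific J. Math. 65 (1976).
* [Se] J.-P. Serre, *Espaces fibrés algébriques*, Séminaire Chevalley (1958), exposé 1.
* [SSC] M. F. Singer, B. D. Saunders, B. F. Caviness, *An extension of Liouville's theorem on integration in finite terms*, SIAM J. Comput. 14 (1985).
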